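\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{restate}{7pt}{7pt}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{restate}
\newtheorem{thmn}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\lev}{\lambda_{\mathrm{ev}}}
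\newcommand{\lod}{\lambda_{\mathrm{od}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Global Torelli for the fibers of Schreieder's varieties]{A global Torelli theorem for the Calabi--Yau fibers of Schreieder's varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Torelli theorem, in every dimension, for the marked Calabi--Yau manifolds that deform to the Iitaka fibers of Schreieder's varieties. We deduce that each of Schreieder's varieties is birational to the modular family attached to its own monodromy group, and we determine exactly when this group is a congruence subgroup.
\end{abstract}
\maketitle

\section{Introduction}

In his work on the construction problem for Hodge numbers, Schreieder \cite[Section 8]{schreieder} produced $n$-folds whose only nonzero Hodge numbers off the diagonal are $h^{n,0}$ and $h^{0,n}$. Let $C_N$ be the hyperelliptic curve $y^2=1-x^N$, and let $G=\{(\zeta_i)\in\mu_N^n\mid \zeta_1\cdots\zeta_n=1\}$ act on $C_N^n$ by scaling the coordinates $x_i$. We write $X_{N,n}$ for a smooth projective model of $C_N^n/G$. Schreieder's varieties are those with $N=3^c$, and $N=3$ gives Calabi--Yau varieties of Cynk and Hulek \cite{cynk}.

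For $N=3^c$ with $c\ge2$, Flapan \cite{flapan} showed that $X_{N,n}$ has Kodaira dimension $1$. She proved that the minimal model of $X_{N,2}$ is an elliptic modular surface in the sense of Shioda \cite{shioda}, attached to a non-congruence subgroup. She also proved that $X_{N,3}$ is fibered in K3 surfaces of Picard rank $19$, and so covers the family over a K3 moduli curve. She asked whether, for every $n$, the Iitaka fibration is a finite cover of the universal family over a moduli curve of Calabi--Yau varieties. Garbagnati \cite{garbagnati} removed the restriction on $N$ for $n=2,3$, and showed for all $n$ that $X_{N,n}$ is fibered in varieties of Kodaira dimension at most $0$ which do not depend on $N$.

Being modular is a stronger property than covering a universal family. It says that the base is the quotient of the space of marked fibers by the monodromy group, and that a point of this space is determined by its periods. For $n\ge4$ this calls for a global Torelli theorem for Calabi--Yau manifolds of dimension $n-1$. In this paper we prove such a theorem for all $n$.

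The fibers in question are Calabi--Yau compactifications $Y_s$ of the hypersurfaces
\[(1-y_1^2)\cdots(1-y_n^2)=s,\qquad s\in S\coloneqq\PP^1\setminus\{0,1,\infty\}.\]
Their middle cohomology contains a variation of Hodge structure of rank $n$ with Hodge numbers $(1,\ldots,1)$. Let $\cD$ be its period domain and $\Gamma$ its monodromy group. For $n$ even let $\cH$ be the universal cover of $S$. For $n$ odd let $\cH$ be the universal cover of the orbifold $\C^*$ with a point of order $2$ at $s=1$. In both cases $\cH$ is isomorphic to the upper half-plane. We denote by $\cH^\circ\subset\cH$ the preimage of $S$. Our main results are the following.

\begin{thmn}[\ref{embedding}]
For every $n\ge3$, the period map $\cP\colon\cH\to\cD$ is a closed embedding.
\end{thmn}

\begin{thmn}[\ref{torelli}]
For every $n\ge4$, the connected component of the moduli space of marked polarized Calabi--Yau manifolds containing the $Y_s$ is $\cH^\circ$. Two of its members with the same periods are isomorphic. If polarizations are dropped, two marked K\"ahler deformations of $Y_s$ with the same periods are birational.
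\end{thmn}

\begin{thmn}[\ref{modular}]
For $n\ge3$ and $N\ge5$, the Iitaka fibration of $X_{N,n}$ is birational to the modular family attached to its monodromy group $\Gamma_N$, an explicit subgroup of index $N$ in $\Gamma$. Its period map to $\Gamma_N\backslash\cD$ is injective. For $N$ odd, $\Gamma_N$ is a congruence subgroup of $\Gamma$ if and only if $N$ divides $n$.
\end{thmn}

Thus Flapan's question has a positive answer in the strong form that she established for surfaces. The non-congruence property found there persists precisely in the dimensions not divisible by $3^c$.

The closest earlier result to Theorem \ref{embedding} is Filip's strong Torelli theorem \cite{filip} for a class of variations of weight three. It gives injectivity for $n=4$, even using only the middle step of the Hodge filtration. Filip also uses Schwarz reflection of hypergeometric variations, and he suggests that this approach should extend to higher rank. Reflections are central to our argument. Generic Torelli theorems for one-parameter families of threefolds are proved in \cite{usui, HK}. A Torelli statement for general marked Calabi--Yau manifolds is asserted in the preprint \cite{LST}, which we do not use. Theorem \ref{embedding} implies that $\Gamma$ is a free product of two cyclic groups. For hypergeometric groups of ranks $4$, $5$ and $6$, decompositions of this kind were obtained by ping-pong in \cite{BT, BN, BDN}.

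As in the hyperk\"ahler case \cite{verbitsky, markman}, our Torelli theorem concerns isomorphisms of Hodge structures that are parallel transport operators. We do not decide whether, for $n\ge4$, an arbitrary Hodge isometry $H^{n-1}(Y_s,\Z)\cong H^{n-1}(Y_{s'},\Z)$ forces $Y_s\cong Y_{s'}$.

The paper is arranged as follows. Section \ref{construction} constructs the $Y_s$ and computes their Hodge structure. In Section \ref{periods} we cut $\cH$ into chambers along the preimage of the negative real axis, and show that the periods along these walls have positive Wronskians. Section \ref{middle} is the core of the proof: we use a maximum principle to show that the Hodge structure detects on which side of each wall a point lies. In Section \ref{period map} we prove injectivity on a single chamber and deduce Theorem \ref{embedding}. Sections \ref{moduli} and \ref{modularity} contain the proofs of Theorems \ref{torelli} and \ref{modular}.

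\section{Construction of the fibers $Y_s$}\label{construction}

Throughout, $n\ge3$ and $m\coloneqq n-1$. A \emph{Calabi--Yau manifold} is a smooth complex projective variety $Y$ with trivial canonical bundle and $H^i(Y,\mathcal O_Y)=0$ for $0<i<\dim Y$.

\subsection{The Iitaka fibration of $X_{N,n}$}
Consider the function $s=\prod_{i=1}^n(1-y_i^2)$ on $\A^n$. Up to a change of coordinates, its level sets form the mirror family of intersections of $n$ quadrics in $\PP^{2n-1}$ \cite{BvS}. We compactify them by a procedure familiar from Landau--Ginzburg models \cite{prz}.

\begin{lem}\label{model}
There is a smooth projective variety $\cY\supset\A^n$ on which $s$ extends to a morphism to $\PP^1$ with anticanonical fibers $Y_s$. Its only critical point over $\C^*$ is the origin, which is an ordinary double point of $Y_1$. For $s\in S$, the fiber $Y_s$ is a Calabi--Yau manifold, and the class of $Y_s\setminus\A^n$ in the Grothendieck ring of varieties is a polynomial in $[\A^1]$.
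\end{lem}

\begin{proof}
On $(\PP^1)^n$ the zero divisor $\Delta_0$ of $s$ is reduced and anticanonical. Its union with the polar divisor $\Delta_\infty$ has simple normal crossings. Blow up a connected component $Z$ of the intersection of a component $\Delta'$ of $\Delta_0$ with a component of $\Delta_\infty$. The new zero and polar divisors are the total transforms minus the exceptional divisor, so the properties just listed persist. The variety $\Delta'$ is unchanged, while the effective divisor $\Delta_\infty|_{\Delta'}$ decreases by $Z$. Treating the components of $\Delta_0$ in turn, we make $\Delta_0$ and $\Delta_\infty$ disjoint after finitely many steps. This defines $\cY$.

At a base point of the pencil in $(\PP^1)^n$ some $y_j$ equals $\pm1$. Near this point the vector field $\frac{y_j^2-1}{2y_j}\partial_{y_j}$ is tangent to all strata, so it lifts to $\cY$. It sends $s$ to $s$. Hence over $\C^*$ the map $s$ is a submersion on every stratum of $\cY\setminus\A^n$. The critical points in $\A^n$ are found by differentiating. Since $\cY$ is rational, adjunction and the sequence $0\to K_{\cY}\to\mathcal O_{\cY}\to\mathcal O_{Y_s}\to0$ show that $Y_s$ is Calabi--Yau for $s\in S$.

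Finally, each open stratum $Z^\circ$ of the base locus is a power of $\A^1\setminus\{\pm1\}$. Near $Z^\circ$ the modification is pulled back from a toric one, so the preimage of $Z^\circ$ is a disjoint union of products of $Z^\circ$ with tori. In the normal coordinates, $s$ is a unit times a Laurent monomial with at least one exponent equal to $1$. So on each product $s$ is $0$, or $\infty$, or a unit on $Z^\circ$ times a primitive character. Thus $Y_s$ meets each product in the empty set or in a product of $Z^\circ$ with a torus.
\end{proof}

The next statement is essentially contained in \cite{flapan, garbagnati}.

\begin{prop}\label{iitaka}
For $N\ge5$, the Iitaka fibration of $X_{N,n}$ is birational to the pullback of $\cY\to\PP^1$ under $t\mapsto s=t^N$.
\end{prop}

\begin{proof}
The field $\C(C_N^n)^G$ is generated by the $y_i$ and $t=x_1\cdots x_n$, and $t^N=s$. The $G$-invariant holomorphic forms $\bigwedge_i dx_i/y_i$ and $\bigwedge_i x_i\,dx_i/y_i$ descend to $X_{N,n}$ and have ratio $t$. The general fiber of $t$ is irreducible of Kodaira dimension $0$, so $t$ is the Iitaka fibration.
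\end{proof}

\subsection{The Hodge structure of $Y_s$}
Let $Y_s^\circ=Y_s\cap\A^n$, and let $\mathbb V_s$ be the image of $H^m_c(Y_s^\circ,\Q)$ in $H^m(Y_s,\Q)$. Fix an ample line bundle $H$ on $\cY$. It is trivial on $\A^n$, so $\mathbb V_s$ consists of primitive classes. The $\mathbb V_s$ therefore form a variation of Hodge structure $\mathbb V$ on $S$, polarized by the intersection form. The form $\Omega=dy_1\wedge\cdots\wedge dy_n/ds$ generates $H^{m,0}(Y_s)$. Put $\theta=s\frac{d}{ds}$.

\begin{prop}\label{hodge}
The variation $\mathbb V$ has rank $n$ and Hodge numbers $(1,\ldots,1)$. The periods of $\Omega$ on $\mathbb V_\C$ are the solutions of
\begin{equation}\label{PF}
\theta^nf=s\left(\theta+\tfrac12\right)^nf,
\end{equation}
and $F^{m-j}\mathbb V_s$ has basis $\Omega,\theta\Omega,\ldots,\theta^j\Omega$ for every $s\in S$. For $p\ne q$, the number $h^{p,q}(Y_s)$ is $1$ if $p+q=m$ and $0$ otherwise.
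\end{prop}

\begin{proof}
Decompose $H_c^*(Y_s^\circ,\Q)$ under the involutions $y_i\mapsto-y_i$. The quotient of $Y_s^\circ$ by any one of them is $(\A^1\setminus\{\pm1\})^m$. Its compactly supported cohomology is of Hodge--Tate type, and has weight $0$ in degree $m$. The remaining summand $H^-$, on which all $n$ involutions act by $-1$, is the stalk of the $n$-fold multiplicative convolution of the rank one local system of $(1-r)^{1/2}$. This is a hypergeometric sheaf of type $(n,n)$, so $H^-$ lies in degree $m$ and has dimension $n$ \cite[Section 5.4 and Theorem 8.4.2]{katz}. For weight reasons, $\mathbb V_s$ is a quotient of $H^-$.

For small $s$ put $r_i=1-y_i^2$ near $(1,\ldots,1)$, and integrate $\Omega$ over the torus $|r_1|=\cdots=|r_n|$ in $Y_s^\circ$. The result is a nonzero multiple of $\sum_j\binom{2j}{j}^n4^{-nj}s^j$, which solves \eqref{PF}. The monodromy of \eqref{PF} is irreducible \cite{BH}. Hence $\mathbb V_s\cong H^-$, and integration of $\Omega$ identifies $\mathbb V_\C$ with the local system of solutions.

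The monodromy at $0$ is a single Jordan block of size $n$. By the monodromy theorem \cite[Theorem 6.1]{schmid}, all $n$ Hodge numbers of $\mathbb V$ are nonzero. In particular $\Omega\in\mathbb V_\C$. The description of $F^\bullet$ follows from Griffiths transversality and the nonvanishing of the Wronskian of \eqref{PF}. The last assertion follows from Lemma \ref{model} and the additivity of the Hodge--Deligne polynomial.
\end{proof}

For $n$ odd, the Picard--Lefschetz transformation at $s=1$ has order $2$. The pullback of $\mathbb V$ to $\cH^\circ$ is then a constant local system, and its Hodge filtration extends over $\cH$ \cite[Section 9]{griffiths}. So for every $n$ we have a period map $\cP\colon\cH\to\cD$.

\section{The periods of $Y_s$}\label{periods}

We now choose a basis of solutions of \eqref{PF} with two positivity properties. The first, Lemma \ref{monoid}, concerns its monodromy. The second, Proposition \ref{wronskian}, concerns its values for $s<0$.

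\subsection{A basis of solutions}\label{basis}
Put $s=-e^z$. Then \eqref{PF} is the case $\alpha=\frac12$ of
\begin{equation}\label{PFalpha}
\partial_z^nf+e^z(\partial_z+\alpha)^nf=0,\qquad 0<\alpha\le\tfrac12.
\end{equation}
Writing $\boldsymbol\Gamma$ for the gamma function, define for $0\le k\le m$
\[f_k(z)=\frac1{2\pi i}\int_{\re\xi=-\alpha/2}\boldsymbol\Gamma(-\xi)^n\boldsymbol\Gamma(\alpha+\xi)^n(-\sin\pi\xi)^k\big(\sin\pi(\xi+\alpha)\big)^{m-k}e^{\xi z}\,d\xi.\]
The integral converges for $|\im z|<\pi$ and is real for real $z$. The factor $K(\xi)$ in front of $e^{\xi z}$ satisfies $\xi^nK(\xi)+(\xi-1+\alpha)^nK(\xi-1)=0$, and $\xi^nK(\xi)$ is holomorphic for $-\alpha<\re\xi<1$. Hence $f_k$ solves \eqref{PFalpha}. The residues at $0$ and $-\alpha$ give
\begin{equation}\label{asymptotic}
f_k(z)\sim C_k(-z)^{m-k}\quad(z\to-\infty),\qquad f_k(z)\sim C_k'z^ke^{-\alpha z}\quad(z\to+\infty),
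\end{equation}
with $C_k,C'_k>0$. In particular the $f_k$ form a basis of solutions.

Except in the proof of Proposition \ref{wronskian}, we take $\alpha=\frac12$. For $0\le k<m$, let $q_k$ be defined by the same integral with trigonometric factor $(-\sin\pi\xi)^k(\cos\pi\xi)^{m-1-k}$. It is holomorphic for $|\im z|<2\pi$, and expanding $e^{\pm\pi i\xi}$ gives
\begin{equation}\label{q}
q_k(z\pm\pi i)=f_k(z)\mp if_{k+1}(z).
\end{equation}

Vectors and matrices will be indexed by $0,\ldots,m$. Let $\omega$ be the column vector with entries $\omega_k=(-i)^kf_k$. Let $U$ be the upper triangular matrix with $1$ on the diagonal and $2$ everywhere above it, and put
\[L=U^{\mathsf T},\qquad D=\mathrm{diag}(1,-1,1,\ldots),\qquad \delta=(1,\ldots,1)^{\mathsf T},\qquad \epsilon=\delta^{\mathsf T}D,\qquad J=\delta\delta^{\mathsf T}.\]
Then $U+L=2J$, $DUD=U^{-1}$ and $\epsilon U=\delta^{\mathsf T}$. Consequently
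\[T\coloneqq-LU^{-1}=I-2\delta\epsilon.\]

Continue $\omega$ across the strip $0\le\im z\le2\pi$, whose only singular point is $\pi i$. By \eqref{q},
\begin{equation}\label{differences}
\omega_k(z)-\omega_{k+1}(z)=(-i)^kq_k(z-\pi i)
\end{equation}
is single-valued there, and $\omega_k(z+2\pi i)-\omega_{k+1}(z+2\pi i)=\omega_k(z)+\omega_{k+1}(z)$. By \eqref{asymptotic}, $\omega_m$ is holomorphic at $s=0$ and $s^{1/2}\omega_0$ is holomorphic at $s=\infty$. Hence
\[\omega(z+2\pi i)=\begin{cases}U\omega(z)&\text{on passing to the left of }\pi i,\\-L\omega(z)&\text{on passing to the right of }\pi i.\end{cases}\]

Choose flat coordinates on $\mathbb V_\C$ in which $\Omega=\omega$. Then $\Gamma=\langle U,-L\rangle=\langle U,T\rangle$. This group is absolutely irreducible, and it preserves $\Z^n$ and the form
\[Q(v,v')=\sum_{k=0}^m(-1)^kv_kv'_{m-k}.\]
So after rescaling $\Omega$, the rational structure of $\mathbb V$ is $\Q^n$ and the polarization is a multiple of $Q$. Note that $Q(v,\delta)=\epsilon v$.

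\subsection{Walls and chambers}
A \emph{wall} is a connected component of the preimage in $\cH$ of the negative real $s$-axis. A \emph{chamber} is a component of the complement of the walls. Each wall divides $\cH$ into two open half-planes. Let $\fw$ be the wall given by the real $z$-axis, let $\cH^+$ be its side $\im z>0$, and let $\Sigma\subset\cH^+$ be the adjacent chamber. For $n$ even, the closure $\overline\Sigma$ is the universal cover of the strip $0\le\im z\le2\pi$ punctured at $\pi i$. For $n$ odd, it is the double cover of this strip branched at $\pi i$.

Let $\Pi$ be the deck group of $\cH$, and define $\rho\colon\Pi\to\Gamma$ by $\omega\circ\gamma=\rho(\gamma)\omega$. The two continuations above define elements $\gamma_0,\gamma_\infty\in\Pi$ with images $U$ and $-L$. The element $\gamma_1=\gamma_\infty\gamma_0^{-1}$ generates the stabilizer of $\Sigma$, and $\rho(\gamma_1)=T$.

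Let $\iota$ be the antiholomorphic reflection of $\cH$ in $\fw$. Since the $f_k$ are real on $\fw$, we have $\omega\circ\iota=D\overline\omega$. We extend $\rho$ to $\langle\Pi,\iota\rangle$ by setting $\rho(\iota)=D$. This group acts simply transitively on the half-planes bounded by walls. Let $\Pi^+$ be the monoid of its elements $\gamma$ with $\gamma\cH^+\subset\cH^+$. The walls and chambers in $\overline{\cH^+}$ are then the $\gamma\fw$ and $\gamma\Sigma$ with $\gamma\in\Pi^+$.

\begin{lem}\label{monoid}
The monoid $\Pi^+$ is generated by the $\gamma_1^k\gamma_0$ and by the $\gamma_1^k\iota$ with $\gamma_1^k\ne1$. For every $\gamma\in\Pi^+$, one of the matrices $\pm\rho(\gamma)$ has nonnegative entries.
\end{lem}

\begin{proof}
The listed elements carry $\cH^+$ to the half-planes lying beyond the walls of $\Sigma$ other than $\fw$. They generate by induction on the number of walls crossed. Their images under $\rho$ are
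\[T^kU=U-2kJ\qquad\text{and}\qquad T^kD=D-2kJ\quad(k\ne0),\]
where $k\in\Z$ for $n$ even and $k\in\{0,1\}$ for $n$ odd. None of these matrices has entries of both signs.
\end{proof}

\subsection{Positivity of the Wronskians}
For $E\subset\{0,\ldots,m\}$, let $W_E$ be the Wronskian of the $f_k$ with $k\in E$, taken in increasing order. We set $W_\emptyset=1$.

\begin{prop}\label{wronskian}
Every $W_E$ is positive on $\R$.
\end{prop}

\begin{proof}
We deform $\alpha$ to $0$. In the variable $x=\alpha z$, Equation \eqref{PFalpha} becomes
\begin{equation}\label{deformed}
(1-\beta_\alpha)\,\partial_x^nf+\beta_\alpha\,(\partial_x+1)^nf=0,\qquad \beta_\alpha(x)=(1+e^{-x/\alpha})^{-1}.
\end{equation}
We allow $\alpha=0$ by taking for $\beta_0$ the indicator function of $x>0$. Solutions are then required to be of class $C^m$.

We have $0\le\beta_\alpha(x)=1-\beta_\alpha(-x)\le e^{2x}$ for $x<0$. By variation of constants, every solution $f$ has polynomials $f^-,f^+$ of degree at most $m$ with
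\[f=f^-+O(e^x)\quad(x\to-\infty),\qquad e^xf=f^++O(e^{-x})\quad(x\to+\infty).\]
These estimates can be differentiated $m$ times. They are uniform for $\alpha\in[0,\frac12]$ and bounded initial data at $x=0$. Moreover, $f\mapsto f^\pm$ are linear isomorphisms which depend continuously on $\alpha$, by dominated convergence.

For $\alpha=0$ define
\[f_k(x)=\int_{\max(x,0)}^\infty u^k(u-x)^{m-k}e^{-u}\,du=\begin{cases}\sum_j\binom{m-k}{j}(m-j)!\,(-x)^j&x\le0,\\[2pt]e^{-x}\sum_j\binom kj(m-j)!\,x^j&x\ge0.\end{cases}\]
The two expressions differ by $\int_0^xu^k(u-x)^{m-k}e^{-u}du=O(x^{m+1})$, so $f_k$ solves \eqref{deformed}. For every $\alpha\in[0,\frac12]$ we now have a basis with $\deg f_k^-=m-k$ and $\deg f_k^+=k$, such that $f_k$ is positive near both ends of $\R$. The line $\R f_k$ is the transverse intersection of $\{\deg f^-\le m-k\}$ and $\{\deg f^+\le k\}$. So after a positive rescaling, $f_k$ depends continuously on $\alpha$.

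Call $\alpha$ \emph{good} if all $W_E$ are positive on $\R$. We show that the good values form a nonempty, open and closed subset of $[0,\frac12]$.

First, $0$ is good. For $x\ge0$, the Cauchy--Binet formula writes $e^{|E|x}W_E$ as a combination of Wronskians of increasing monomials. The coefficients are positive multiples of minors of the Pascal matrix $\big(\binom kj\big)$. All these minors are nonnegative, and the one for $1,x,\ldots,x^{|E|-1}$ is a positive multiple of a Vandermonde determinant. Thus $W_E>0$. The case $x\le0$ follows from $f_k(x)=e^{-x}f_{m-k}(-x)$.

Next, the leading term of $W_E$ at either end of $\R$ is a positive multiple of $\prod(k'-k)$, taken over $k<k'$ in $E$. By uniformity, all $W_E$ are positive outside a compact interval independent of $\alpha$. So the good values form an open set.

Finally, let $\alpha>0$ be a limit of good values. Then the $W_E$ are nonnegative, real analytic and not identically zero. For distinct $j,k\notin E$, Jacobi's identity for Wronskians reads
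\[\left(\frac{W_{E\cup\{k\}}}{W_{E\cup\{j\}}}\right)'=\pm\frac{W_E\,W_{E\cup\{j,k\}}}{W_{E\cup\{j\}}^2}.\]
The ratio on the left is nonnegative, so its derivative would change sign at any zero or pole. Hence it has neither. It follows that all $W_E$ with a given $|E|$ have the same zeros. They have no common zero, because the Wronskian matrix of a basis is invertible. So $\alpha$ is good.
\end{proof}

\section{The middle of the Hodge decomposition}\label{middle}

The goal of this section is Proposition \ref{separation}, which gives a function of the Hodge structure whose sign distinguishes the two sides of $\fw$. We first use Proposition \ref{wronskian} to locate the middle Hodge spaces along $\fw$. Lemma \ref{monoid} carries this information to the other walls, and a maximum principle carries it into the chambers. The last step depends on the parity of $n$.

\subsection{The matrix $\cG$}
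Put $g=\lfloor n/2\rfloor$. Locally on $\cH$ choose smooth generators $e_p\in\C^n$ of $\mathbb V^{p,m-p}$ of Hodge norm $1$, with $e_{m-p}=\overline e_p$. Let $\partial,\overline\partial$ denote differentiation in a holomorphic coordinate and its conjugate. Griffiths transversality, and the flatness of the Hermitian form for which $e_p$ has square $(-1)^p$, give
\begin{equation}\label{frenet}
\partial e_p=a_pe_p+b_pe_{p-1},\qquad \overline\partial e_p=-\overline a_pe_p+\overline b_{p+1}e_{p+1},
\end{equation}
with $b_0=b_n=0$. By Proposition \ref{hodge}, the functions $b_1,\ldots,b_m$ do not vanish on $\cH^\circ$. Define a real symmetric matrix by
\[\cG=e_ge_g^{\mathsf T}\quad(n\text{ odd}),\qquad \cG=\re\sum_{p\ge g}(-1)^{p-g}e_p\overline e_p^{\mathsf T}\quad(n\text{ even}).\]
It depends only on $\cP(\tau)$, is real analytic on $\cH$, and satisfies
\begin{equation}\label{equivariance}
\cG(\gamma\tau)=\rho(\gamma)\,\cG(\tau)\,\rho(\gamma)^{\mathsf T}\qquad\text{for }\gamma\in\langle\Pi,\iota\rangle.
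\end{equation}
For real row vectors $\lambda,\mu$ we write $\cG[\lambda,\mu]$ for the function $\lambda\cG\mu^{\mathsf T}$. Let $\lev=(1,0,1,0,\ldots)$ and $\lod=(0,1,0,1,\ldots)$, and put
\[h=\cG[\lev,\lod].\]

\begin{prop}\label{separation}
The function $h$ is positive on $\cH^+$, zero on $\fw$, and negative on $\iota\cH^+$.
\end{prop}

By \eqref{equivariance} we have $h\circ\iota=-h$. So only the first assertion needs proof.

\subsection{The middle Hodge spaces along a wall}

\begin{lem}\label{wall}
Along $\fw$ there are smooth real vectors $A$ and $B$, with $A$ positive in the even positions and zero in the odd ones, and $B$ positive in the odd positions and zero in the even ones, such that one may take $e_g=A$ if $n$ is odd and $e_{g-1}=A+iB$ if $n$ is even.
\end{lem}

\begin{proof}
Let $r=m-g=\dim F^{g+1}$. The real vectors in $\mathbb V^{g,g}$ ($n$ odd), or in $\mathbb V^{g,g-1}\oplus\mathbb V^{g-1,g}$ ($n$ even), are the real solutions $v$ of $Q(v,\omega^{(l)})=0$ for $0\le l<r$. We have
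\[i^mQ(v,\omega^{(l)})=\sum_j(-1)^jv_{2j}f^{(l)}_{m-2j}-i\sum_j(-1)^jv_{2j+1}f^{(l)}_{m-2j-1}.\]
For real $v$ and $z$ the two sums must vanish separately.

Let $E=\{m,m-2,\ldots\}$, which has $r+1$ elements, and let $E'$ be its complement. Put $A_{2j}=W_{E\setminus\{m-2j\}}>0$ and $A_{2j+1}=0$. By Laplace expansion, for $v=A$ the first sum is $0$ when $l<r$ and is $W_E$ when $l=r$. This settles the case of odd $n$.

For $n$ even, define $B$ in the same way from $E'$. Since $F^g$ is Lagrangian, $A+cB$ lies in $\mathbb V^{g,g-1}$ exactly when it is also orthogonal to $\omega^{(r)}$. This means $W_E-icW_{E'}=0$. So the conjugate space $\mathbb V^{g-1,g}$ is spanned by $A+i(W_E/W_{E'})B$. It remains to rescale $A$ and $B$ by positive functions.
\end{proof}

\subsection{The case of odd $n$}

\begin{proof}[Proof of Proposition \ref{separation} for $n$ odd]
As $\cH$ is simply connected, the real unit vector $\nu=e_g$ can be chosen globally, with $\nu=A$ on $\fw$. Since $\nu$ is real, \eqref{frenet} gives $a_g=0$. Then $\overline\partial\partial\nu-|b_g|^2\nu$ is a real vector proportional to $e_{g-1}$, so
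\begin{equation}\label{schrodinger}
\overline\partial\partial\nu=|b_g|^2\nu.
\end{equation}

For $\gamma\in\langle\Pi,\iota\rangle$ we have $\nu\circ\gamma=\pm\rho(\gamma)\nu$. The sign for $\iota$ is $+$, since $DA=A$. The vector $\nu$ and the complex structure of $F^{g+1}$ orient $\R^n=\R\nu\oplus\re F^{g+1}$, and this orientation is constant on $\cH$. So the sign for $\gamma\in\Pi$ is $\det\rho(\gamma)$. The three generators of $\Pi^+$ therefore act on $\nu$ by the nonnegative matrices $U$, $L$ and $2J-D$. It follows that all entries $\nu_k$ are nonnegative on every wall in $\overline{\cH^+}$.

Consider a chamber in $\cH^+$. By \eqref{schrodinger}, the function $\max(-\nu_k,0)$ is subharmonic on it, and it vanishes on the walls. The chamber is a double cover of a strip. In each of its four ends, $|\nu_k|$ is at most the Hodge norm of a flat covector, which grows at most polynomially in $|z|$ \cite[Theorem 6.6]{schmid}. Summing over the two sheets and applying the Phragm\'en--Lindel\"of principle gives $\nu_k\ge0$.

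Thus $\nu_k\ge0$ on $\cH^+$. By irreducibility of $\Gamma$, no $\nu_k$ vanishes identically. The strong maximum principle for \eqref{schrodinger} now gives $\nu_k>0$ on $\cH^+$. Hence $h=(\lev\nu)(\lod\nu)>0$ there.
\end{proof}

\subsection{The case of even $n$}
Let $n=2g$, and write $e=e_{g-1}$ and $b=b_g$. By \eqref{frenet},
\[\partial(e_p\overline e_p^{\mathsf T})=b_pe_{p-1}\overline e_p^{\mathsf T}+b_{p+1}e_p\overline e_{p+1}^{\mathsf T}.\]
So the derivative of the sum defining $\cG$ telescopes, and we obtain
\begin{equation}\label{dG}
\partial\cG=b\,ee^{\mathsf T},\qquad \overline\partial\partial\cG=|b|^2(e\overline e^{\mathsf T}+\overline ee^{\mathsf T}).
\end{equation}
In the second formula a possible multiple of $ee^{\mathsf T}$ vanishes because $\overline\partial\partial\cG$ is real. Every function $u=\cG[\lambda,\mu]$ therefore satisfies $|\overline\partial\partial u|\le2|b||\partial u|$. By Hopf's strong maximum principle, \emph{a nonconstant function of this form has no local minimum in $\cH$}.

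We next describe $\cG$ at the cusps and along $\fw$. Write $z=x+iy$. Let $\Sigma_\pm\subset\overline\Sigma$ be the lifts adjoining $\fw$ of the half-strips $\pm x\ge x_0$, where $x_0$ is large. Near the cusp of $\Sigma$ over $s=1$ we use the coordinate $\zeta=\xi+i\eta=\frac1{2\pi i}\log(1-s)$.

\begin{lem}\label{cusps}
\leavevmode
\begin{enumerate}
\item As $|x|\to\infty$, the matrix $|x|^{-m}\cG$ tends to a positive multiple of $\mathrm{diag}(1,0,\ldots,0)$ in $\Sigma_-$, and to a positive multiple of $\mathrm{diag}(0,\ldots,0,1)$ in $\Sigma_+$.
\item As $\eta\to\infty$ we have $\cG[\epsilon,\epsilon]\to0$. If $\lambda\delta>0$ and $\mu\delta>0$, there is $c>0$ such that $\cG[\lambda,\mu]\ge c|\zeta|^2/\eta$ for all large $\eta$ and all $\xi$.
\item On $\fw$ we have $\partial_y\cG=\kappa(AB^{\mathsf T}+BA^{\mathsf T})$ with $\kappa>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following form of Schmid's orbit theorems \cite[Theorems 4.9 and 5.13, Lemma 6.24]{schmid}. Suppose that a period map satisfies $\cP(\zeta+1)=e^{\mathsf N}\cP(\zeta)$ near a cusp, with $\mathsf N$ nilpotent. Then $\mathsf N$ belongs to a real $\mathfrak{sl}_2$-triple preserving $Q$, with $[\mathsf H,\mathsf N]=-2\mathsf N$, such that for $M_\zeta=e^{\xi\mathsf N}\eta^{-\mathsf H/2}$ the points $M_\zeta^{-1}\cP(\zeta)$ converge in $\cD$ as $\eta\to\infty$, uniformly in $\xi$. For the limit Hodge structure, each $\mathfrak{sl}_2$-isotypic summand is a symmetric power of the standard Hodge structure of weight one at $i$, tensored with a Hodge structure on which $\mathfrak{sl}_2$ acts trivially. Hence
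\[\cG=M_\zeta\big(\cG_\sharp+o(1)\big)M_\zeta^{\mathsf T},\]
where $\cG_\sharp$ is the matrix of the limit.

At $s=0$ and $s=\infty$ the representation is $\mathrm{Sym}^m$. For bounded $\xi$, the matrix $\eta^{-m/2}M_\zeta$ tends to the projector onto the lowest weight line. This is the line fixed by $U$ or by $L$, namely the first or the last coordinate axis. In $\mathrm{Sym}^m$, the component of $e_p$ along this line has squared modulus proportional to $\binom mp$. Since
\[\sum_{p\ge g}(-1)^{p-g}\binom mp=\binom{m-1}{g-1}>0,\]
we obtain (1).

At $s=1$ the representation is the sum of a trivial one and a plane with weight basis $\delta,\delta'$, where $\mathsf N\delta'=\delta$. This plane has Hodge type $(g,g-1)+(g-1,g)$, so the corresponding block of $\cG_\sharp$ is positive definite. In the dual basis,
\[\lambda M_\zeta=(\lambda\delta)\,\eta^{-1/2}(\eta,\xi,0,\ldots,0)+O(1).\]
The first term has norm comparable to $|\zeta|\eta^{-1/2}\ge\eta^{1/2}$, and the lower bound in (2) follows. Since $\epsilon$ vanishes on $\ker\mathsf N$, we also have $\epsilon M_\zeta=O(\eta^{-1/2})$. This proves (2).

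On $\fw$ take $e=A+iB$. Then \eqref{dG} reads
\[\tfrac12(\partial_x\cG-i\partial_y\cG)=b\big(AA^{\mathsf T}-BB^{\mathsf T}+i(AB^{\mathsf T}+BA^{\mathsf T})\big).\]
The entry $\cG_{00}$ is $\iota$-invariant, so $\partial_y\cG_{00}=0$ on $\fw$ and $b$ is real. Thus $\partial_x\cG_{00}=2bA_0^2$. Now $b$ does not vanish, and $\cG_{00}\to+\infty$ as $x\to-\infty$ by (1). Hence $b<0$, and (3) holds with $\kappa=-2b$.
\end{proof}

\begin{lem}\label{vanishing cycle}
The function $\cG[\epsilon,\epsilon]$ is positive on $\overline\Sigma$.
\end{lem}

\begin{proof}
Since $\epsilon T=\epsilon$, the function descends to the punctured strip $0\le y\le2\pi$. By Lemma \ref{cusps} it tends to $+\infty$ at both ends and to $0$ at the puncture. If it took a value $\le0$, it would therefore attain a minimum. This cannot happen in the interior. On $y=0$ its $y$-derivative is $2\kappa(\epsilon A)(\epsilon B)<0$. On $y=2\pi$ its $y$-derivative is $2\kappa(\delta^{\mathsf T}A)(\delta^{\mathsf T}B)>0$, by \eqref{equivariance} and $\epsilon U=\delta^{\mathsf T}$. So there is no minimum on the boundary either.
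\end{proof}

\begin{lem}\label{minimum}
If $\lambda$ and $\mu$ have positive entries, then $\cG[\lambda,\mu]\ge\min_{\fw}\cG[\lambda,\mu]$ on $\overline{\cH^+}$.
\end{lem}

\begin{proof}
Put $u=\cG[\lambda,\mu]$. We first show that $u\to+\infty$ outside compact subsets of $\overline\Sigma$. The closed chamber is the union of a region $\eta\ge\eta_0$ and the translates under $\langle\gamma_1\rangle$ of $\Sigma_-\cup K\cup\Sigma_+$, where $K$ is compact. On the first region $u\ge c|\zeta|$ by Lemma \ref{cusps}(2). For the others we use
\[u\circ\gamma_1^k=\cG[\lambda T^k,\mu T^k],\qquad\lambda T^k=\lambda-2k(\lambda\delta)\epsilon.\]
Every entry of $\lambda T^k$ has size comparable to $1+|k|$, and has the same sign as the corresponding entry of $\mu T^k$. So for $x_0$ large, Lemma \ref{cusps}(1) gives $u\circ\gamma_1^k\ge c(1+k^2)|x|^m$ on $\Sigma_\pm$. On $K$, Lemma \ref{vanishing cycle} gives $u\circ\gamma_1^k\ge ck^2-C$. Here the constants $c,C>0$ are independent of $k$, which proves the claim.

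Thus $u$ attains a minimum on $\overline\Sigma$, necessarily on a wall. Each wall of $\Sigma$ other than $\fw$ has the form $\gamma\fw$, with $\gamma\in\Pi^+$ and $\gamma\cH^+$ disjoint from $\Sigma$. By Lemma \ref{monoid}, $u\circ\gamma=\cG[\lambda',\mu']$ for some $\lambda',\mu'$ with positive entries. By Lemma \ref{cusps}(3), the derivative of $u$ across this wall, in the direction leaving $\Sigma$, is positive. So the minimum is attained on $\fw$.

Apply this conclusion to $u\circ\gamma$ for an arbitrary $\gamma\in\Pi^+$. It shows that the minimum of $u$ on $\gamma\overline\Sigma$ is attained on $\gamma\fw$, which is the wall of that chamber facing $\fw$. Induction on the number of walls crossed finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separation} for $n$ even]
For $c>0$ take $\lambda=\lev+c\lod$ and $\mu=\lod+c\lev$. On $\fw$ we have $h=0$. Since $\epsilon=\lev-\lod$, this gives $\cG[\lambda,\mu]=c\,\cG[\epsilon,\epsilon]>0$ on $\fw$. By Lemma \ref{minimum}, $\cG[\lambda,\mu]>0$ on $\cH^+$. Letting $c\to0$ gives $h\ge0$ on $\cH^+$. By Lemma \ref{cusps}(3) the function $h$ is nonconstant, so it has no local minimum. Hence $h>0$ on $\cH^+$.
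\end{proof}

\section{The period map}\label{period map}

Proposition \ref{separation} reduces the injectivity of $\cP$ to a single chamber. There the periods of the holomorphic form suffice.

\begin{lem}\label{chamber}
The map $[\omega]\colon\overline\Sigma\to\PP^m$ is injective.
\end{lem}

\begin{proof}
Let $w=z-\pi i=\log s$, so that $\overline\Sigma$ lies over the strip $|\im w|\le\pi$. By \eqref{differences}, the point $[\omega]$ determines $\varphi(w)=q_1(w)/q_0(w)$ wherever $q_0(w)\neq0$. Shifting the contour shows that $q_k$, together with its derivative, is asymptotic to a nonzero polynomial at the left end of the strip, and to $e^{-w/2}$ times a nonzero polynomial at the right end.

On the boundary of the strip, \eqref{q} gives $\re q_k=f_k>0$. By the Phragm\'en--Lindel\"of principle, $\re q_k>0$ on the whole strip. So the principal branch of $\log\varphi$ is holomorphic there, and its derivative is bounded. On both boundary lines
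\[|\varphi|^2=\frac{1+(f_2/f_1)^2}{1+(f_0/f_1)^2}.\]
This function has positive derivative by Proposition \ref{wronskian}. Thus the bounded harmonic function $\re(\log\varphi)'$ is positive on the boundary, and hence everywhere. Integrating along segments shows that $\log\varphi$ is injective on the closed strip. So $[\omega]$ determines $w$.

It remains to separate the points of $\overline\Sigma$ over a given $w\ne0$. Their period vectors are $T^k\omega=\omega-2k(\epsilon\omega)\delta$, with $k\in\Z$ for $n$ even and $k\in\{0,1\}$ for $n$ odd. As $q_0\neq0$, the vector $\omega$ is not proportional to $\delta$. So it suffices to show that $\epsilon\omega\ne0$.

By the Picard--Lefschetz formula, the vanishing cycle at $s=1$ is a multiple of $\delta$. Its period is therefore a multiple of $\epsilon\omega$. For $w<0$ this cycle is the real sphere $Y_s\cap[-1,1]^n$. Substituting $1-y_j^2=e^{u_jw}$ gives its period, up to sign, as
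\[(-w)^{n/2-1}\int_{u_j>0,\ \sum u_j=1}\ \prod_{j=1}^nu_j^{-1/2}\left(\int_0^1e^{vu_jw}\,dv\right)^{-1/2}du_1\cdots du_m.\]
This formula continues analytically over the strip. The argument of the $j$-th inner integral lies between $0$ and $u_j\im w$. So the argument of the whole integrand lies between $0$ and $-\frac12\im w$, an interval of length at most $\pi/2$. The integral is therefore nonzero.
\end{proof}

\begin{thm}\label{embedding}
For every $n\ge3$, the period map $\cP\colon\cH\to\cD$ is a closed embedding. In particular $\rho\colon\Pi\to\Gamma$ is an isomorphism, so $\Gamma=\langle U\rangle*\langle T\rangle$.
\end{thm}

\begin{proof}
Suppose that $\cP(\tau)=\cP(\tau')$. Then $h(\gamma\tau)=h(\gamma\tau')$ for every $\gamma\in\Pi$. By Proposition \ref{separation}, no wall separates $\tau$ from $\tau'$, so they lie in a common closed chamber. After translating by $\Pi$ we may apply Lemma \ref{chamber}, which gives $\tau=\tau'$. Thus $\cP$ is injective, and hence so is $\rho$.

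By Proposition \ref{hodge}, $\cP$ is an immersion on $\cH^\circ$. The exponents of \eqref{PF} at $s=1$ are $0,1,\ldots,n-2$ and $\frac n2-1$. For $n=2g+1$, the vanishing sequence of $\omega$ in the coordinate $\sqrt{1-s}$ therefore begins $0,2,\ldots,2g-2,2g-1$. Its $g$-th and $(g+1)$-st terms differ by $1$, so the $g$-dimensional osculating space $F^{g+1}$ has nonzero derivative. Thus $\cP$ is an immersion on all of $\cH$.

Every puncture of $\Pi\backslash\cH$ has monodromy of infinite order, so $\Pi\backslash\cH\to\Gamma\backslash\cD$ is proper \cite[Section 9]{griffiths}. Since $\rho$ is injective and $\Gamma$ acts properly discontinuously on $\cD$, the map $\cP$ is proper as well.
\end{proof}

\section{Moduli of the Calabi--Yau fibers}\label{moduli}

In this section $n\ge4$. To pass from Theorem \ref{embedding} to a Torelli theorem, we must show that the pencil accounts for all deformations of its fibers, however large.

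\subsection{Limits of the $Y_s$}

\begin{lem}\label{limits}
Let $\mathcal X\to C$ be a smooth projective family of Calabi--Yau manifolds over a smooth curve, and let $o\in C$. Suppose that over $C\setminus\{o\}$ it is isomorphic to $\phi^*\cY$, for a nonconstant morphism $\phi\colon C\to\PP^1$. Then $\phi(o)\in\C^*$, and $\mathcal X_o$ is birational to $Y_{\phi(o)}$. If moreover $H$ extends to a relatively ample line bundle on $\mathcal X$, then the isomorphism extends over $o$, and $\phi(o)\in S$.
\end{lem}

\begin{proof}
The monodromies at $0$ and $\infty$ have infinite order, so $\phi(o)\in\C^*$. Over a neighborhood of $o$, the variety $\phi^*\cY$ is smooth except possibly for one point with analytic equation $y_1^2+\cdots+y_n^2=u^k$. This singularity is terminal. Both total spaces have relatively trivial canonical bundle. They are therefore relative minimal models, and so are isomorphic in codimension one \cite[Theorem 3.52]{KM}. Their fibers over $o$ are irreducible, and hence birational.

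In the polarized case the two relatively ample bundles correspond near $o$, because the special fiber is a principal divisor. An isomorphism in codimension one between normal varieties, projective over $C$, that matches relatively ample bundles is an isomorphism. Then $Y_{\phi(o)}$ is smooth, so $\phi(o)\ne1$.
\end{proof}

\subsection{The global Torelli theorem}
Fix $s_0\in S$ and let $\Lambda=H^m(Y_{s_0},\Z)/\mathrm{torsion}$. A \emph{marking} of $Y$ is an isomorphism $H^m(Y,\Z)/\mathrm{torsion}\to\Lambda$. The \emph{periods} of a marked manifold are the induced Hodge filtration on $\Lambda_\C$. Let $\fM$ be the set of isomorphism classes of marked polarized manifolds that are deformation equivalent to $(Y_{s_0},H,\mathrm{id})$. The pullback $\widetilde\cY\to\cH^\circ$ of $\cY$ is marked by parallel transport, and so defines a map $\cH^\circ\to\fM$.

\begin{thm}\label{torelli}
Let $n\ge4$.
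\begin{enumerate}
\item The map $\cH^\circ\to\fM$ is bijective, and $\widetilde\cY$ is a universal deformation of each of its fibers.
\item Two members of $\fM$ with the same periods are isomorphic as marked polarized manifolds.
\item Two marked manifolds that are obtained from $(Y_{s_0},\mathrm{id})$ by deformation through compact K\"ahler manifolds, and have the same periods, are birational.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{hodge}, every K\"ahler deformation $Y$ of $Y_{s_0}$ has $h^0(T_Y)=0$, $h^1(T_Y)=h^{m-1,1}=1$ and $h^{0,1}=h^{0,2}=0$. So $Y$ is projective and its line bundles deform uniquely. By the Bogomolov--Tian--Todorov theorem, its universal deformation has a disc as base.

Let $\mathscr M$ be the connected component of $(Y_{s_0},H)$ in the moduli stack of polarized Calabi--Yau manifolds. It is a separated Deligne--Mumford stack \cite{MM, viehweg}, and by the above it is smooth of dimension one. The map $S\to\mathscr M$ is \'etale, because $\theta\Omega\notin F^m$ shows that the Kodaira--Spencer class is nowhere zero. By Lemma \ref{limits} it is proper. Hence it is a finite \'etale covering.

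Every path of polarized deformations of $Y_{s_0}$ therefore lifts to $S$. This shows that $\cH^\circ\to\fM$ is surjective. By Theorem \ref{embedding}, distinct points of $\cH^\circ$ have distinct periods. This proves (1) and (2).

For (3), join such a marked manifold $Y$ to $Y_{s_0}$ by a finite chain of overlapping deformation discs, and transport $H$ along the chain. Each disc may be taken inside a smooth algebraic curve carrying a projective family. After an \'etale base change, $H$ is a line bundle on that family. Ampleness is Zariski open on the base. So by induction along the chain, all but finitely many points of each disc lie in $\fM$.

As $\cP$ is a closed embedding, the period point of $Y$ in $\cD$ is $\cP(\tau)$ for a unique $\tau\in\cH$, and the nearby fibers are $Y_s$ with $s\to s(\tau)$. Pass to a finite cover of the last curve on which this local lift of the classifying map to $S$ becomes a morphism. Lemma \ref{limits} then shows that $Y$ is birational to $Y_{s(\tau)}$. This variety depends only on the periods of $Y$.
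\end{proof}

\section{The varieties $X_{N,n}$ are modular}\label{modularity}

\subsection{Modular families}
Again let $n\ge3$. By Theorem \ref{embedding}, we may regard $\widetilde\cY$ as a family over the curve $\cP(\cH^\circ)\subset\cD$, and the matrix group $\Gamma$ acts on this family. For $n\ge4$ it contains each member of $\fM$ exactly once. For $n=3$ the curve $\cP(\cH)$ is a whole component of $\cD$. The following definition is therefore the analogue of Shioda's \cite{shioda}.

\begin{defn}
The \emph{modular family} attached to a finite index subgroup $\Gamma'\subset\Gamma$ is $\Gamma'\backslash\widetilde\cY\to\Gamma'\backslash\cP(\cH^\circ)$. We call $\Gamma'$ a \emph{congruence subgroup} of $\Gamma$ if it contains the kernel of $\Gamma\to GL_n(\Z/M)$ for some $M\geq1$.
\end{defn}

Commensurable lattices give the same congruence subgroups, so one may use the integral cohomology in $\mathbb V$ in place of $\Z^n$.

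By Theorem \ref{embedding} there is a homomorphism $\chi\colon\Gamma\to\Z$ with $\chi(U)=1$ and $\chi(T)=0$. It records the winding number of $s$ around $0$. Put $T_j=U^jTU^{-j}$ and
\[\Gamma_N\coloneqq\chi^{-1}(N\Z)=\langle U^N\rangle*\langle T_0\rangle*\cdots*\langle T_{N-1}\rangle.\]

\subsection{The monodromy modulo an odd prime}
The matrices $U,L,T$ make sense for all $n\ge1$. The vectors $\delta_j=U^j\delta$ span $\F_\ell^n$ for every odd prime $\ell$, and $T_jv=v-2Q(v,\delta_j)\delta_j$. Since $I+xL=I-xU+2x\delta\delta^{\mathsf T}$, comparing determinants gives
\begin{equation}\label{gram}
1+2\sum_{j\ge1}Q(\delta_j,\delta_0)x^j=\left(\frac{1+x}{1-x}\right)^n.
\end{equation}

We use two theorems of Zalesskii and Serezhkin, for $\ell$ an odd prime. First, an irreducible subgroup of $Sp_n(\F_\ell)$ generated by transvections is the whole group \cite{ZS76}. Second, an absolutely irreducible subgroup of $O_n(\F_\ell)$ generated by reflections either contains the commutator subgroup $\Omega_n(\F_\ell)$, or becomes over $\overline\F_\ell$ the reduction of a finite irreducible Coxeter group of rank $n$, or is the symmetric group $S_{n+2}$ acting on the $n$-dimensional constituent of its permutation module (\cite{ZS80}; see \cite[Theorem 3.7]{EG}).

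\begin{lem}\label{mod l}
If $\ell$ is an odd prime not dividing $n$, then the group $R\subset GL_n(\F_\ell)$ generated by the $T_j$ contains $Sp_n(\F_\ell)$ for $n$ even and $\Omega_n(\F_\ell)$ for $n$ odd.
\end{lem}

\begin{proof}
A nonzero $R$-invariant subspace of $\overline\F_\ell^{\,n}$ contains some $\delta_j$. Since $Q(\delta_{j+1},\delta_j)=n\ne0$, it contains them all. So $R$ is absolutely irreducible, which settles even $n$. The case $n=1$ is trivial. For $n=3$ we have $\ell\ge5$, and the unipotent elements $U,L$ generate the simple group $\Omega_3(\F_\ell)\cong PSL_2(\F_\ell)$. Its intersection with $R$ is normal in it and contains $T_0T_1\ne I$, so it is the whole group.

Let $n\ge5$ be odd. We must exclude the Weyl groups of types $B_n$, $D_n$, $E_7$ and the groups $S_{n+1}$, $S_{n+2}$. The element $U$ normalizes $R$ and is a single unipotent Jordan block.

In types $B_n$ and $D_n$, the element $U$ permutes the $n$ eigenlines of the largest normal $2$-subgroup of $R$. It does so transitively, since it is indecomposable. Then $n$ is a power of $\ell$, a contradiction.

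In the remaining cases the outer automorphism group of $R$ is a $2$-group, and the centralizer of $R$ in $O_n$ is $\{\pm I\}$. Since $U$ has odd order, $U\in R$. If $R$ is a symmetric group, then $TU=-L$ is a permutation with characteristic polynomial $(x+1)^n(x-1)^k$ on the permutation module, where $k\le2$. This is impossible, since for a permutation the multiplicity of $-1$ is at most that of $1$.

In type $E_7$, the orders of $U$ and of $L=-TU\in R$ are powers of $\ell\ne7$ and are at least $7$. So both orders are $9$. In the real reflection representation both elements then have trace $1$, and $\tr U-\tr TU=2$. This forces $U$ to fix the root of $T$, and hence to commute with $T$, which is false.
\end{proof}

\subsection{The modularity theorem}

\begin{thm}\label{modular}
Let $n\ge3$ and $N\ge5$. The Iitaka fibration of $X_{N,n}$ has monodromy group $\Gamma_N$ on $\mathbb V$, and is birational to the modular family attached to $\Gamma_N$. Its period map $\{t\in\C^*\mid t^N\ne1\}\to\Gamma_N\backslash\cD$ is injective. For $N$ odd, $\Gamma_N$ is a congruence subgroup of $\Gamma$ if and only if $N$ divides $n$.
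\end{thm}

\begin{proof}
The covering $t\mapsto t^N$ of $S$ corresponds to the loops whose winding number around $0$ is divisible by $N$. So all assertions but the last follow from Proposition \ref{iitaka} and Theorem \ref{embedding}. For the last one, it suffices to show for each odd prime power $\ell^k$ that $\Gamma_{\ell^k}$ is a congruence subgroup if and only if $\ell^k\mid n$.

Write $n=qd$ with $q$ a power of $\ell$ and $\ell\nmid d$. Modulo $\ell$, the right side of \eqref{gram} is $\big((1+x^q)/(1-x^q)\big)^d$. Hence the spaces
\[V_i=\mathrm{span}\{\delta_j\mid j\equiv i\bmod q\},\qquad i\in\Z/q,\]
form an orthogonal decomposition of $\F_\ell^n$. Each $V_i$, with its vectors $\delta_{i+qj}$, is isometric to the corresponding configuration in rank $d$. The matrix $U$ permutes the $V_i$ cyclically, and $T$ preserves each of them. So $\chi\bmod q$ factors through $GL_n(\F_\ell)$. This proves that $\Gamma_{\ell^k}$ is a congruence subgroup when $\ell^k\mid n$.

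For the converse, note that the $T_j$ generate a product $R=\prod_iR_i$ modulo $\ell$, where $R_i$ acts only on $V_i$ and is described by Lemma \ref{mod l}. This has two consequences. First, $U^q\in R$, since $U^q$ acts on each $V_i$ as a unipotent isometry. Second, the Lie algebra of the isometry group,
\[\mathfrak g=\bigoplus_i\mathfrak g(V_i)\oplus\bigoplus_{i<j}V_i\otimes V_j,\]
has no trivial composition factor as an $R$-module. Indeed, in odd characteristic the modules $\mathrm{Sym}^2$ for $Sp_d$, and $\bigwedge^2$ for $\Omega_d$ with $d\ge3$ odd, are irreducible and nontrivial. The same holds for the $R_i\times R_j$-modules $V_i\otimes V_j$.

Now suppose that $\chi\bmod\ell^k$ factors through reduction modulo $\ell^aM'$, where $a\ge1$ and $\ell\nmid M'$. Choose an even integer $r$ that is congruent to $1$ modulo a high power of $\ell$ and divisible by a high power of $M'$. Then $U^r$ and $(-L)^r$ reduce to $U$ and $L$ modulo $\ell^a$, and to $I$ modulo $M'$. So we obtain a homomorphism
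\[\chi'\colon\langle U,L,-I\rangle\subset GL_n(\Z/\ell^a)\longrightarrow\Z/\ell^k\]
with $\chi'(U)=\chi'(L)=1$ and $\chi'(-I)=0$. In particular $\chi'(T_j)=0$ for all $j$.

The kernel of reduction modulo $\ell$ in this group is filtered by congruence level, and the graded pieces are submodules of $\mathfrak g$. These have no trivial quotient, so $\chi'$ vanishes on the kernel. Thus $\chi'$ is defined modulo $\ell$, where it vanishes on $R$. Since $U^q\in R$, we conclude that $\ell^k\mid q$.
\end{proof}

\end{document}
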